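\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short proof of the\\ Aharoni--Georgakopoulos--Spr\"ussel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni, Georgakopoulos and Spr\"ussel proved that an $r$-partite $r$-graph with sides of size $n$ has a perfect matching if its minimum codegree exceeds $\frac n2$ into one side and is at least $\frac n2$ into another. We give a short proof, with no case analysis and no averaging. The same argument shows that it is enough for the two minimum codegrees to add up to at least $n$, provided that they are not both $\frac n2$.
\end{abstract}

\section{Introduction}

In a bipartite graph, matchings are enlarged by shifting vertices along alternating paths. This tool is rarely available in hypergraphs, where one usually exchanges a bounded number of edges at a time. In this note we show that alternating paths give a very short proof of the codegree theorem for perfect matchings in $r$-partite $r$-graphs.

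Throughout, $r\ge2$ and $H$ is an $n$-{\em balanced $r$-partite $r$-graph}: its vertex set $V$ is the union of disjoint {\em sides} $V_1,\ldots,V_r$ of size $n$, and $E(H)\subseteq V_1\times\cdots\times V_r$. A {\em perfect matching} is a partition of $V$ into edges. A tuple of vertices is {\em legal} if no two of them lie in the same side, and its {\em degree} is the number of edges that contain it. We write $\delta_i$ for the least degree of a legal $(r-1)$-tuple avoiding $V_i$, and $[n]$ for $\{1,\ldots,n\}$.

K\"uhn and Osthus \cite{KO} showed that $H$ has a perfect matching if $n\ge1000$ and $\delta_i\ge\frac n2+\sqrt{2n\log n}$ for every $i$. The following variant of a construction of theirs (see also \cite{LWY}) shows that $\delta_1=\delta_r=\frac n2$ is not enough.

\begin{example}\label{parity}
Let $r\ge3$ and let $n$ be even. Form a set $X$ from half of $V_1$, half of $V_r$ and one vertex of $V_2$, and take as edges the legal $r$-tuples $e$ with $|e\cap X|$ even. Then $\delta_1=\delta_r=\frac n2$, but $V$ cannot be partitioned into edges, because $|X|=n+1$ is odd.
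\end{example}

In answer to a question from \cite{KO}, Aharoni, Georgakopoulos and Spr\"ussel proved that one strict inequality suffices.

\begin{theorem}[\cite{AGS}]\label{main}
If $\delta_1>\frac n2$ and $\delta_r\ge\frac n2$, then $H$ has a perfect matching.
\end{theorem}

The proof in \cite{AGS} passes to an edge-maximal counterexample to obtain a matching of size $n-1$, and finds a vertex of large degree by averaging. It then treats three cases according to the position of that vertex, the last of which needs two successive exchanges and a recount in between. Bradshaw \cite{B} gave another proof of the case $r=3$, to which the general case reduces. He used a method of Joos and Kim \cite{JK} that is based on counting in-degrees in an auxiliary digraph.

We use the same kind of digraph, and we treat the sides $V_2,\ldots,V_{r-1}$ as a single coordinate, as in \cite{KO,AGS}. The new step is to replace the vertex of large degree by a terminal strong component. (Strong components are a classical tool for bipartite matchings, going back to Dulmage and Mendelsohn \cite{DM}.) This component has more than $\frac n2$ elements, and any of them can play the part of that vertex. We may therefore pick one in a convenient position, and the cases disappear. Our final exchange is that of the second case in \cite{AGS}, with a path of arbitrary length in place of a single step.

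Section~\ref{proof} contains the whole proof, which relies on no earlier result. In Section~\ref{problems} we observe that it works under a weaker hypothesis, and state two problems.

\section{Proof of Theorem~\ref{main}}\label{proof}

We write a legal $r$-tuple as $(a,b,c)$, where $a\in V_1$, $c\in V_r$, and $b$ lists the other $r-2$ vertices.

\begin{proof}
Partition $V$ into legal $r$-tuples $e_i=(a_i,b_i,c_i)$, $i\in[n]$, so that as many of them as possible are edges. Suppose that one of them, say $e_1$, is not an edge. Define a digraph on $[n]$, with loops allowed, by
\[
 i\to j \quad\Longleftrightarrow\quad (a_j,b_i,c_i)\in E(H).
\]
No directed cycle passes through $1$, since replacing $e_i$ by $(a_j,b_i,c_i)$ for each arc $i\to j$ of such a cycle would give a partition with more edges.

Let $K\subseteq[n]$ be a minimal non-empty set that no arc leaves. Every out-degree is at least $\delta_1$, so $|K|\ge\delta_1>\frac n2$. By minimality, the set of indices reachable from any $i\in K$ in one or more steps is all of $K$. In particular every $i\in K$ lies on a directed cycle, so $1\notin K$.

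Since $|K|+\delta_r>n$, there is $t\in K$ with $(a_1,b_1,c_t)\in E(H)$. Since $|K|+\delta_1>n$, there is $s\in K$ with $(a_s,b_t,c_1)\in E(H)$. Take a directed path $P$ in $K$ from $s$ to $t$ (a single vertex if $s=t$), and replace
\begin{align*}
 e_1 &\quad\text{by}\quad (a_1,b_1,c_t),\\
 e_t &\quad\text{by}\quad (a_s,b_t,c_1),\\
 e_i &\quad\text{by}\quad (a_j,b_i,c_i) \quad\text{for each arc $i\to j$ of $P$.}
\end{align*}
This swaps $c_1$ with $c_t$ and cyclically permutes the $a_i$ with $i$ on $P$, so the result is again a partition of $V$. All the new tuples are edges, whereas $e_1$ was not. This contradicts the choice of the partition.
\end{proof}

\section{Open problems}\label{problems}

The bound on $\delta_r$ was used only once, and with room to spare. Taking up the slack gives the following strengthening of Theorem~\ref{main}.

\begin{theorem}\label{sum}
If $\delta_1+\delta_r\ge n$ and $(\delta_1,\delta_r)\ne(\frac n2,\frac n2)$, then $H$ has a perfect matching.
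\end{theorem}

\begin{proof}
By symmetry we may assume that $\delta_1\ge\delta_r$, and then $\delta_1>\frac n2$. In the proof above, only the choice of $t$ needs a new justification. As $1\notin K$, we have $|K\cup\{1\}|+\delta_r\ge\delta_1+1+\delta_r>n$. Hence $(a_1,b_1,c_t)\in E(H)$ for some $t\in K\cup\{1\}$, and $t\ne1$ because $e_1$ is not an edge.
\end{proof}

For $r\ge3$ this determines exactly which lower bounds on $\delta_1$ and $\delta_r$ force a perfect matching. The pair $(\frac n2,\frac n2)$ fails by Example~\ref{parity}. A pair of non-negative integers $(p,q)$ with $p+q<n$ fails by the standard space barrier (see \cite{HZZ}): mark $p$ vertices of $V_1$ and $q$ vertices of $V_r$, and take as edges all legal $r$-tuples containing a marked vertex. Then $\delta_1\ge p$ and $\delta_r\ge q$, but at most $p+q$ edges can be pairwise disjoint.

One would like the other sides to contribute as well. Bowtell and Mycroft \cite{BM}, completing work of Han, Zang and Zhao \cite{HZZ}, proved that if $n$ is large in terms of $r$, then $\sum_i\delta_i\ge n-1$ forces $n-1$ disjoint edges. For large $n$ they also obtained a perfect matching when $\sum_i\delta_i\ge n$ and $\sum_{i\ge2}\delta_i\le n/(1600r^4)$, which covers the most unbalanced instances of Theorem~\ref{sum}. A positive answer to the next question would generalize both this last result and Theorem~\ref{sum}.

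\begin{problem}
Do $\delta_1>\frac n2$ and $\delta_1+\cdots+\delta_r\ge n$ force a perfect matching, for all $n$ and $r$?
\end{problem}

Finally, it was asked in \cite{AGS} whether $\min_i\delta_i\ge\frac n2$ forces a perfect matching when $r$ is even or $n\not\equiv2\pmod4$. Lu, Wang and Yu \cite{LWY} confirmed this for large $n$ by the absorbing method. In our argument the assumption $\delta_1>\frac n2$ is needed to find $s$, so it does not reach this case as it stands.

\begin{problem}
Can the argument of Section~\ref{proof} be extended to settle this question for every $n$?
\end{problem}

\end{document}
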